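\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{Self-Gravity, Pair Creation and Bekenstein-Hawking Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest entropy that a static, spherical, horizonless gas of charged quanta can store behind a given area $\cA$. The entropy is obtained by counting occupied levels, and no temperature, uniformity or acceleration is assumed. We prove from the Einstein equation that an entropy of order $\cA$ must reside in a long $AdS_2\times S^2$ throat. There, Schwinger pair creation limits how dilute a steady gas can be. This gives, at leading order, $S\le(1-v)\cA/4l_p^2$ with $v=\sqrt{1-Gm^2/q^2}$, for any spin and statistics. We construct asymptotically flat solutions of the Einstein-Maxwell-Vlasov equations that attain the bound. They have a regular center and arbitrarily small curvature, and obey the dominant energy condition. As $q/\sqrt G m\to1$, their entropy approaches the Bekenstein-Hawking value for their own mass and charge. With a negative vacuum energy, the same construction yields Yokokura's uniform interior metric, and its Unruh temperature and entropy density follow from the count.
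\end{abstract}

\section{Introduction}

Dilution produces entropy. A quantum that occupies one of $1/f$ available levels carries the entropy $\log(1/f)$. Self-gravity can supply the levels, because it allows a large proper volume to fit behind a fixed area. The volume and the state are tied together by the semi-classical Einstein equation
\begin{equation}\label{Einstein}
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi\langle T_{\mu\nu}\rangle .
\end{equation}
We set $G=\hbar=1$ and use Gaussian units.

Yokokura \cite{Y1} asked whether this equation has a horizonless solution with the Bekenstein-Hawking entropy $\cA/4$ \cite{BH}. Assuming radial uniformity and a near-Planckian proper acceleration, he arrived at the interior metric
\begin{equation}\label{KY}
ds^2=-e^{\frac{r^2}{2\sigma\eta}+{\rm const.}}dt^2+\frac{r^2}{2\sigma}dr^2+r^2d\Omega^2
\end{equation}
with two constants $\sigma$ and $\eta$ (see also \cite{KY}). He assigned the Unruh temperature to each layer and obtained $\cA/4$ from the Gibbs relation. The center lies outside that description, and the necessity of the assumptions was left open. A sequel \cite{Y2} derives \eqref{KY} by saturating an entropy bound. That bound is an order-of-magnitude estimate, and the coefficient again comes from the local temperature.\footnote{Riojas and Strassler \cite{RS} have recently obtained $\cA/4$ for a gas in formal equilibrium with a central black hole. They point out that a microscopic description of that gas is still needed.}

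We therefore ask: \textit{If the entropy of a horizonless configuration is computed by counting states, what is its maximum, coefficient included?}

We answer this for $N$ species of bosons or fermions with mass $m$ and charge $q>m$. They fill the region $r_0\le r\le R$ around a core whose entropy is not counted. The small parameter is $\delta=1/(qr_0)$, roughly the Compton wavelength over the core radius, and the coupling is weak: $Nq^2\le\delta^4$. We call the gas \emph{steady} if pair creation does not double it within one local free-fall time. Over all steady, static, spherical configurations with $\Lambda=0$, we find
\begin{equation}\label{main}
S_{max}=(1-v)\,\frac{\cA-\cA_0}{4}+\MO\!\left(\cA\,\delta\log\delta^{-1}\right),
\qquad v=\sqrt{1-\frac{m^2}{q^2}},
\end{equation}
where $\cA=4\pi R^2$ and $\cA_0=4\pi r_0^2$. Taking $\delta\to0$, and then $v\to0$ and $r_0/R\to0$, gives the Bekenstein-Hawking formula. The equality \eqref{main} consists of a bound on all such configurations and a solution that attains it.

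We describe the quanta by kinetic theory, the short-wavelength limit of \eqref{Einstein}, and represent the quantum vacuum by its pair-creation rate. Within this description, the statements (A), (B) and (C) below are proved with error bounds. The remaining quantum corrections are only estimated.

After the setup (Sec.~\ref{s:setup}), we show that an area law forces the interior to be a long throat (Sec.~\ref{s:throat}). We evaluate pair creation there (Sec.~\ref{s:pair}) and derive the bound (Sec.~\ref{s:bound}). We then construct a saturating interior (Sec.~\ref{s:construct}) and close it with a center and a surface (Sec.~\ref{s:surface}). The construction also reproduces \eqref{KY} and the Unruh temperature (Sec.~\ref{s:Unruh}). Finally, we examine the semi-classical corrections (Sec.~\ref{s:self}) and discuss earlier work and limitations (Sec.~\ref{s:con}).

\section{Static configurations of charged quanta}\label{s:setup}

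Let $f$ be the mean occupation number of a level with local momentum $\mathbf p$ and local energy $\epsilon=\sqrt{m^2+\mathbf p^2}$. Spin states are included in $N$. The number density, energy density, radial and tangential pressures, and entropy density are
\begin{equation}\label{moments}
(n,\rho,P_r,P_\perp,s)=\sum_{\rm species}\int\frac{d^3p}{(2\pi)^3}
\left(f,\ \epsilon f,\ \frac{p_r^2}{\epsilon}f,\ \frac{p_\theta^2}{\epsilon}f,\ h(f)\right).
\end{equation}
Here $h(f)=-f\log f\pm(1\pm f)\log(1\pm f)$ is the von Neumann entropy of one independently occupied level, with the upper sign for bosons. Any $f$ satisfies
\begin{equation}\label{ec}
P_r\ge0,\qquad P_\perp\ge0,\qquad P_r+2P_\perp\le\rho,
\end{equation}
and, as shown in Appendix~\ref{A:ineq},
\begin{align}
s&\le CN^{1/4}\rho^{3/4},\label{s1}\\
s&\le n\left[1+\log\left(2+\frac{Nq^3}{n}\right)\right]+\frac{\rho}{q}.\label{s2}
\end{align}

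We write the metric in terms of the proper radial length $l$:
\begin{equation}
ds^2=-e^{2\tau(l)}dt^2+dl^2+r(l)^2d\Omega^2 .
\end{equation}
A prime denotes $d/dl$. Then $\alpha=\tau'$ is the proper acceleration of a static observer. With $b=r'/r$ and the electric field $E=Q/r^2$, all the Einstein-Maxwell equations are contained in
\begin{align}
b'&=\alpha b-b^2-4\pi(\rho+P_r),\label{E1}\\
\alpha'&=-\alpha^2-2\alpha b+E^2-\Lambda+4\pi(\rho+P_r+2P_\perp),\label{E2}\\
E^2&=r^{-2}-\Lambda-2\alpha b-b^2+8\pi P_r,\label{E3}\\
Q'&=4\pi r^2qn.\label{Gauss}
\end{align}
The entropy is $S=\int4\pi r^2s\,dl$, taken over $r_0\le r\le R$. A quantum conserves its Killing energy
\begin{equation}\label{omega}
\omega=e^\tau(\epsilon-\mu),\qquad \mu'=qE-\alpha\mu,
\end{equation}
where $\mu$ is $q$ times the electrostatic potential in the local frame.

For $\Lambda\le0$ and each constant $r$, there is a solution without matter, the $AdS_2\times S^2$ throat. It has $\alpha=1/L$, $E=E_*$, $Q=Q_*$ and $\mu=\mu_*$, where
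\begin{equation}\label{throat}
L^{-2}=r^{-2}-2\Lambda,\qquad E_*^2=r^{-2}-\Lambda,\qquad Q_*=r^2E_*,\qquad \mu_*=qE_*L .
\end{equation}
We define the functions of $r$
\begin{equation}
x=\mu_*L,\qquad v=\sqrt{1-m^2/\mu_*^2},\qquad k=L^2/r^2\in(0,1].
\end{equation}
For $\Lambda=0$ they reduce to $x=qr$, the constant $v$ of \eqref{main}, and $k=1$. In general, $x$ is non-decreasing in $r$. Since $Q_*\,dQ_*=r^3dr/L^2$, we have the identity
\begin{equation}\label{first}
2\pi x\,\frac{dQ_*}{q}=d(\pi r^2).
\end{equation}

It is convenient to measure everything in units of $L(r)$. We put
\[
d\xi=dl/L,\quad u=Lb,\quad a=L\alpha,\quad Y=a+u,\quad \hat\rho=4\pi L^2\rho,\quad \hat P_{r,\perp}=4\pi L^2P_{r,\perp}.
\]
Using $d\log L/d\log r=k$, we can rewrite \eqref{E1}--\eqref{E3} as
\begin{align}
\frac{du}{d\xi}&=au-(1-k)u^2-\hat\rho-\hat P_r,\label{du}\\
\frac{dY}{d\xi}&=1-Y^2-(1-k)uY+2\hat P_r+2\hat P_\perp,\label{dY}\\
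(LE)^2&=\frac{1+k}{2}-2au-u^2+2\hat P_r,\label{con}
\end{align}
together with $d\log r/d\xi=u$ and $d\tau/d\xi=a$. Below, the ratios $R/r_0$ and $q/m$ are fixed, and the constants in $\MO(\cdot)$ may depend on them. We write $X\asymp X'$ if $X/X'$ lies between two such positive constants.

\section{Interior metric from entropy}\label{s:throat}

We first find out which geometries can carry an entropy of order $\cA$. Let $\Lambda=0$. Consider any static configuration with a regular center and $r'>0$, so that it has neither a horizon nor a minimal sphere. In $r_0\le r\le R$ the distribution $f$ is arbitrary. The core may consist of any matter with non-negative charge density that obeys \eqref{ec}.

Define
\begin{equation}
\Psi=u+(Y-1)+\hat\rho+\hat P_r .
\end{equation}
Given a small $\delta$, we call $\xi$ a \emph{throat point} if the interval $I=[\xi-1/\delta,\ \xi+1/\delta]$ lies in $r_0\le r\le R$ and $\int_I\Psi\,d\xi\le\delta$.

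\medskip
\noindent\textbf{(A)} \textit{On the whole interval $I$ around a throat point, $r$ is constant up to a factor $1+\MO(\delta)$, and}
\begin{equation}\label{A1}
\alpha=\frac{1+\MO(\delta)}{r},\qquad Q=r\,[1+\MO(\delta)].
\end{equation}
\textit{The entropy at all other points is at most $\MO(N^{1/4}R^{3/2}\delta^{-1/2})$.}
\medskip

To prove this, we start with a Buchdahl-type estimate of the kind used in \cite{Buch}. For $k=1$, equations \eqref{du}, \eqref{dY} and \eqref{ec} give
\begin{equation}
\frac{dY}{d\xi}\ge1-Y^2,\qquad
\frac{d(Y+u)}{d\xi}\le1-(Y^2-Yu+u^2)\le1-\frac{(Y+u)^2}{4}.
\end{equation}
At the center $Y=u=1$. Hence $Y$ cannot fall below $1$, and $Y+u$ cannot rise above $2$. Therefore $1\le Y\le2$, $0<u\le1$, $0\le a\le2$ and $\Psi\ge0$ everywhere.

Now integrate over the gas region, where $\int u\,d\xi=\log(R/r_0)\equiv H$. From \eqref{du},
\begin{equation}\label{int1}
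\int(\hat\rho+\hat P_r)\,d\xi=\int au\,d\xi-\Delta u\le2H+1 .
\end{equation}
From \eqref{dY} and $2\hat P_r+2\hat P_\perp\le\hat\rho+\hat P_r$,
\begin{equation}
2\int(Y-1)\,d\xi\le\int(Y^2-1)\,d\xi\le2H+2 .
\end{equation}
Thus $\int\Psi\,d\xi\le4H+2$, however long the configuration is.

The integral of $\int_I\Psi$ over the position of $I$ is then at most $(8H+4)/\delta$. It follows that the non-throat points have $\xi$-measure at most $(8H+4)/\delta^2+2/\delta$, where the last term accounts for the two ends. By \eqref{s1}, \eqref{int1} and H\"older's inequality, their entropy is at most
\begin{equation}
C N^{1/4}R^{3/2}\int_{\text{non-throat}}\hat\rho^{\,3/4}d\xi=\MO(N^{1/4}R^{3/2}\delta^{-1/2}).
\end{equation}

Next take a throat point. Somewhere in $I$ we have $\Psi\le\delta^2/2$. There $u$ and $Y-1$ are $\MO(\delta)$, and \eqref{con} gives $Q/r=1+\MO(\delta)$. The field equations imply
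\begin{equation}
\left|\frac{du}{d\xi}\right|\le2\Psi,\quad
\left|\frac{dY}{d\xi}\right|\le3\Psi,\quad
0<\frac{d\log r}{d\xi}\le\Psi,\quad
0\le\frac1r\frac{dQ}{d\xi}\le\frac qm\Psi .
\end{equation}
Integrating over $I$ extends these values to the whole interval, which proves (A).

If all the matter is neutral, \eqref{con} rules out throat points for a small fixed $\delta$, and so $S=\MO(N^{1/4}R^{3/2})$. This extends the $R^{3/2}$ law of \cite{SWZ} to arbitrary anisotropic distributions. For a gas with $N\ll R^2$, an area law therefore \emph{requires} charge and a long throat. The slowly varying acceleration, equal to the inverse $AdS_2$ radius, is an input in \cite{Y1}. Here it is a necessary condition.

\section{Pair creation in the throat}\label{s:pair}

A longer throat makes the gas more dilute and raises its entropy. This process is stopped by the Schwinger effect, whose rate in $AdS_2$ is known \cite{PT,Chen}. We recall it in the form we need, for $x\gg1$ and $v>0$.

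In the throat \eqref{throat}, a quantum has $\epsilon=\mu_*+\omega e^{-l/L}$ and a constant transverse mass $m_\perp=\sqrt{m^2+p_\perp^2}$. For $\omega<0$ and $m_\perp<\mu_*$, an ingoing quantum turns around at $\epsilon=m_\perp$. The negative-energy continuum begins further inside, at $\epsilon=-m_\perp$. Since $dl=L\,d\epsilon/(\mu_*-\epsilon)$, the tunneling probability is $e^{-B}$ with
\begin{equation}\label{B}
B=2L\int_{-m_\perp}^{m_\perp}\frac{\sqrt{m_\perp^2-\epsilon^2}}{\mu_*-\epsilon}\,d\epsilon
=2\pi(x-y),\qquad y=L\sqrt{\mu_*^2-m_\perp^2}.
\end{equation}
For a Dirac field with $\Lambda=0$, the exact mean number of pairs per mode is
$e^{-B}(1-e^{-4\pi y})/(1-e^{-2\pi(x+y)})$. This is the extremal limit of Eq.~(42) in \cite{Chen}. Scalars have the same exponent.

Each transverse mode creates $e^{-B}d\omega/2\pi$ pairs per Killing time. The turning points are distributed according to $|d\omega|=e^\tau(\mu_*-m_\perp)\,dl/L$. The rate per proper volume and proper time is therefore
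\begin{equation}\label{Gamma}
\Gamma=\frac{N}{2\pi L}\int\frac{d^2p_\perp}{(2\pi)^2}(\mu_*-m_\perp)e^{-B}
\simeq\frac{N\mu_*v(\mu_*-m)}{8\pi^3L^2}\,e^{-2\pi(1-v)x},
\end{equation}
where the integral is dominated by small $p_\perp$.

If $n<L\Gamma$, the gas is doubled within the proper time $L$ and cannot be regarded as static. We accordingly call a configuration \emph{steady} if, at every throat point,
\begin{equation}\label{steady}
n\ge n_{min}(r)\equiv\frac{Nq^3}{x}\,e^{-2\pi(1-v)x}\asymp L\Gamma .
\end{equation}
From now on we fix
\begin{equation}\label{regime}
\delta=\frac1{x(r_0)}\ll1,\qquad Nq^2\le\delta^4 .
\end{equation}
With this $\delta$, the deviations in \eqref{A1} change $B$ only by $\MO(1)$. The precise prefactor in \eqref{steady} does not matter: multiplying it by any power of $x$ leaves \eqref{main} unchanged.

\section{Upper bound on the entropy}\label{s:bound}

\noindent\textbf{(B)} \textit{Every steady configuration in the class of Sec.~\ref{s:throat} satisfies}
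\begin{equation}\label{bound}
S\le(1-v)\frac{\cA-\cA_0}{4}+\MO(\cA\,\delta\log\delta^{-1}).
\end{equation}

By (A) and \eqref{regime}, the non-throat points contribute $\MO(\delta R^2)$. At a throat point, \eqref{A1} gives $x=qQ+\MO(1)$. Substituting \eqref{steady} into \eqref{s2}, we obtain
\begin{equation}\label{local}
s\le n\left[2\pi(1-v)\,qQ+\MO(\log\delta^{-1})\right]+\frac\rho q .
\end{equation}
By \eqref{int1}, the last term contributes $\MO(R/q)=\MO(\delta R^2)$ to $S$.

For the first term we use Gauss's law, $4\pi r^2n\,dl=dQ/q$. The charge $Q$ is non-decreasing, and at throat points it lies between $r_0[1-\MO(\delta)]$ and $R[1+\MO(\delta)]$. The integrand is positive, so we may integrate over this whole range:
\begin{equation}
S\le2\pi(1-v)\int_{r_0}^RQ\,dQ+\MO(R^2\delta\log\delta^{-1}).
\end{equation}
This is \eqref{bound}. The leading term does not depend on $N$, the spin or the statistics.

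\section{Configuration saturating the bound}\label{s:construct}

We now construct solutions with a prescribed dilution. We allow any $\Lambda\le0$, provided that $v(r)$ exceeds a fixed positive number on $r_0\le r\le2R$. The logarithmic $r$-derivatives of $L$, $\mu_*$, $x$ and $v$ are then bounded, and all the estimates below are uniform in $\Lambda$.

Fix a number $\gamma<1$ and define
\begin{equation}\label{nu}
\nu(r)=\frac{r_0^2}{r^2}\,e^{-2\pi(1-\gamma)x},\qquad
n_*(r)=\frac{N(\mu_*v)^3}{6\pi^2},\qquad
w(r)=4\pi L^2\mu_*n_* .
\end{equation}
Here $\nu$ will be the occupation number, and $n_*$ is the density of levels with $\epsilon\le\mu_*$. By \eqref{regime}, $w=\MO(\delta^2)$. Define a reference profile $\bar r(\tau)$ and its endpoint $\tau_R$ by
\begin{equation}\label{rbar}
\frac{d\log\bar r}{d\tau}=\beta(\bar r),\quad \beta\equiv w\nu,\qquad
\bar r(0)=r_0,\qquad\bar r(\tau_R)=R .
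\end{equation}
Let $F(\tau)=\nu(\bar r(\tau))$ for $0\le\tau\le\tau_R$, continued as a constant beyond $\tau_R$. We choose, for every species,
\begin{equation}\label{f}
f=\begin{cases}F\big(\log(1+|\omega|/q)\big)&(\omega<0),\\ 0&(\omega\ge0).\end{cases}
\end{equation}
This depends only on the conserved quantity $\omega$, so it solves the static Vlasov equation exactly. It is isotropic, with $P_r=P_\perp\equiv P$. Note that $F$, $\beta$ and $\kappa\equiv\sup|d\log F/d\tau|$ are all exponentially small in $1/\delta$.

\medskip
\noindent\textbf{(C)} \textit{For sufficiently small $\delta$ and any $u_R\in(0,\delta)$, the equations \eqref{E1}--\eqref{omega} with \eqref{f} have a solution on $0\le\tau\le\tau_R$ such that $(r,Y,\mu)=(r_0,1,m)$ at $\tau=0$, $u(\tau_R)=u_R$, and $0<u<\delta$. It satisfies}
\begin{gather}
r=\bar r\,[1+\MO(\delta)],\qquad L\alpha=1+\MO(\delta),\qquad n=n_*F\,[1+\MO(\delta+e^{-\tau})],\label{C1}\\
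S=(1-\gamma)\frac{\cA-\cA_0}{4}+\MO(\delta\cA).\label{C2}
\end{gather}
\textit{If $u_R=\beta(R)$, then also $u=\beta(\bar r)[1+\MO(\delta+e^{-\tau})]$.}
\medskip

We use $\tau$ as the independent variable and determine $E$ from \eqref{con}. This gives a locally Lipschitz system of ordinary differential equations for $(r,u,Y,\mu)$. Gauss's law then holds automatically (Appendix~\ref{A:Gauss}). The initial value $u(0)=u_0\in[0,\delta]$ is free. We follow each solution as long as it stays in the region
\begin{equation}\label{box}
0\le u\le\delta,\qquad|Y-1|\le2\delta,\qquad m\le\mu\le2q,\qquad r\le2R .
\end{equation}

\paragraph{\underline{Step 1.}}
We evaluate the moments in \eqref{box}. At a given $\tau$, the occupied levels have $z\equiv(\mu-\epsilon)/q\in(0,2]$, and
\[
\log(1+|\omega|/q)-\tau=\log(e^{-\tau}+z).
\]
The right-hand side lies between $\log z$ and $\log3$. Hence
\begin{equation}
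\left|\log\frac{f}{F(\tau)}\right|\le\kappa\log\frac6z .
\end{equation}
The singularity at $z=0$ is integrable. Therefore $n$ equals $F(\tau)$ times the density of the filled ball $\epsilon\le\mu$, with an error $\MO(\kappa Fn_*)$. The same holds for $\rho$ and $P$, with an error $\MO(\kappa Fqn_*)$. Since $h(f)=f\log(1/f)+\MO(f)$ for small $f$, we also have
\begin{equation}\label{sC}
s=n\log(1/F)+\MO(Fn_*).
\end{equation}
In particular, $\hat\rho$ and $\hat P$ are exponentially small.

\paragraph{\underline{Step 2.}}
We show that a solution can leave \eqref{box} only through $u=0$ or $u=\delta$. By \eqref{dY}, $dY/d\xi$ is negative at $Y=1+2\delta$ and positive at $Y=1-2\delta$. So these faces are not reached. Within \eqref{box} we have $a=1+\MO(\delta)$, and \eqref{con} gives $E=E_*(r)[1+\MO(\delta)]$. Then \eqref{omega} becomes
\begin{equation}
\frac{d\mu}{d\tau}=\mu_*(r)-\mu+\MO(q\delta).
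\end{equation}
Thus $m<\mu<2q$ for $\tau>0$. Since $d\mu_*/d\tau=\MO(q\delta)$, it also follows that $\mu=\mu_*+\MO(q\delta+qe^{-\tau})$. A filled ball has $\rho+P=\mu n$, and so Step 1 gives
\begin{equation}\label{nC}
n=n_*F\,[1+\MO(\delta+e^{-\tau})],\qquad
\hat\rho+\hat P=wF\,[1+\MO(\delta+e^{-\tau})].
\end{equation}

It remains to control $r$ over the exponentially long interval. We do so through the charge. Define $\tilde r$ by $Q=Q_*(\tilde r)$. Because $d\log Q_*/d\log r=(LE_*)^{-2}\in[1,2]$, we have $\tilde r=r[1+\MO(\delta)]$. Gauss's law and \eqref{nC} then give
\begin{equation}
\frac{d\log\tilde r}{d\tau}=w(\tilde r)F(\tau)\,[1+\MO(\delta+e^{-\tau})].
\end{equation}
The profile $\bar r$ obeys the same equation without the error. Divide both equations by $w$, integrate and subtract. Since $F$ is non-increasing and $w$ varies only by a bounded factor,
\begin{equation}
\int_{\bar r}^{\tilde r}\frac{dr}{r\,w(r)}=\MO\!\left(\frac{\delta}{w(r_0)}\right)+\MO(F(0)).
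\end{equation}
Now $w(r_0)F(0)=\beta(r_0)\ll\delta$. Hence $\tilde r$ and $r$ both equal $\bar r[1+\MO(\delta)]$, and $r=2R$ is not reached.

\paragraph{\underline{Step 3.}}
We choose $u_0$ by Wa\.zewski's shooting argument \cite{Hartman}. Equation \eqref{du} reads
\begin{equation}\label{utau}
\frac{du}{d\tau}=\left[1-\frac{(1-k)u}{a}\right]u-\frac{\hat\rho+\hat P}{a}.
\end{equation}
The right-hand side is positive at $u=\delta$, and negative at $u=0$ for $\tau>0$. Consider the rectangle $[0,\tau_R]\times[0,\delta]$ in the $(\tau,u)$ plane. A solution that touches its bottom, right or top side leaves it at once. This includes the solution with $u_0=0$, because $\hat\rho>0$ for $\tau>0$. The exit point therefore depends continuously on $u_0$.

These three sides form an arc. The exit points for $u_0=0$ and $u_0=\delta$ are its two ends. Every point of the arc is thus attained, in particular $(\tau_R,u_R)$. This solution satisfies \eqref{C1} by Step 2.

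For the last claim in (C), integrate \eqref{utau} backward from $\tau_R$. The bracket is $1+\MO(\delta)$. By \eqref{nC}, the source is $\beta(\bar r)[1+\MO(\delta+e^{-\tau})]$, and $d\log\beta(\bar r)/d\tau$ is exponentially small. With $u_R=\beta(R)$, variation of constants gives $u=\beta(\bar r)[1+\MO(\delta+e^{-\tau})]$.

\paragraph{\underline{Step 4.}}
Finally, we sum the entropy. From \eqref{nu} and Step 2, $\log(1/F)=2\pi(1-\gamma)x(\tilde r)+\MO(1)$. The total number of quanta is $\MO(Q/q)=\MO(\delta\cA)$. By \eqref{rbar}, the error term in \eqref{sC} integrates to the same order. Therefore
\begin{equation}
S=(1-\gamma)\int2\pi x(\tilde r)\,\frac{dQ_*(\tilde r)}{q}+\MO(\delta\cA).
\end{equation}
The identity \eqref{first} turns this into \eqref{C2}, which completes the proof of (C).

\medskip
For $\tau\gg1$, and in particular at every throat point, \eqref{C1} gives
\begin{equation}\label{ratio}
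\frac{n}{n_{min}}\asymp x\,e^{2\pi(\gamma-v)x}.
\end{equation}
At small $\delta$, the solution is thus steady for $\gamma\ge v$ and not steady for $\gamma<v$. Solutions with $\gamma<0$ also exist, and they exceed $(\cA-\cA_0)/4$. The classical equations alone do not fix the coefficient. It is fixed by pair creation.

\section{Center and surface}\label{s:surface}

We complete the solution for $\Lambda=0$. At $\tau=0$ we have $Y=1$ and $P=0$, so that $r\alpha=rE=1-u_0$. These are the data of the extremal Reissner-Nordstr\"om solution with charge $Q_c=(1-u_0)r_0$. We fill the inside with the ball of extremally charged dust of Bonnor and Wickramasuriya \cite{BW}:
\begin{equation}
ds^2=-U^{-2}dt^2+U^2(d\varrho^2+\varrho^2d\Omega^2),\qquad
U=1+\frac{Q_c(3\varrho_0^2-\varrho^2)}{2\varrho_0^3},\qquad
\varrho\le\varrho_0=u_0r_0 .
\end{equation}
After a constant rescaling of $t$, the quantities $r=\varrho U$, $r'$, $\tau$, $\alpha$ and $E$ all match at $\varrho_0$. The dust density is
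\[
\frac{3Q_c}{4\pi(\varrho_0U)^3}\le\frac{3}{4\pi r_0^2}.
\]
The center is regular, the curvature is $\MO(r_0^{-2})$, and $r'>0$. Inside the core $\mu<m$, so the gas does not enter it.

At the outer end we place a reflecting wall of charged dust, with a surface density $\Sigma$ such that $0<4\pi R\Sigma<u$. The wall may stand at any $\tau\le\tau_R$. Running (C) with $R$ enlarged by a factor $1+\MO(\delta)$ therefore lets us put it exactly at $r=R$.

Israel's conditions \cite{Poisson} for a shell without pressure state that $Y$ is continuous and that $u$ drops to $u_+=u-4\pi R\Sigma>0$. Equation \eqref{con} then fixes the charge of the wall. The exterior is the Reissner-Nordstr\"om solution with
\begin{equation}
M=R(1-u_+Y),\qquad Q_{tot}^2=R^2(1-2u_+Y+u_+^2).
\end{equation}
Because $P>0$, equation \eqref{dY} gives $Y>1$. Hence $M^2-Q_{tot}^2=R^2u_+^2(Y^2-1)>0$. A black hole with these charges would have the horizon radius
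\begin{equation}
r_+=R\left[1-u_+\left(Y-\sqrt{Y^2-1}\right)\right]<R,\qquad r_+=R\,[1-\MO(\delta)].
\end{equation}
So the spacetime has no horizon, and $\cA/4$ agrees with the Bekenstein-Hawking entropy $\pi r_+^2$ up to a relative error $\MO(\delta)$. The gas, the dust and the Maxwell field all obey the dominant energy condition.

This solution belongs to the class of Sec.~\ref{s:throat}. For $\gamma=v$ it is steady, and its entropy \eqref{C2} meets the bound \eqref{bound}. This establishes \eqref{main}.

\section{Unruh temperature and the uniform interior}\label{s:Unruh}

No temperature has been introduced so far. For $\tau\gg1$, however, \eqref{sC} and \eqref{nC} give at leading order
\begin{equation}\label{TU}
\frac{\rho+P}{s}=\frac{\mu_*}{2\pi(1-\gamma)x}=\frac{1}{1-\gamma}\,\frac{\alpha}{2\pi}.
\end{equation}
For the saturating solution near threshold, $\gamma=v\to0$. Then \eqref{TU} becomes the Gibbs relation at the Unruh temperature $T_U=\alpha/2\pi$, and $\log f\simeq-\mu_*/T_U$. The relation used in \cite{Y1} thus holds for the most dilute gas that the vacuum allows, although the gas is not in thermal equilibrium.

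We can also recover the metric \eqref{KY}. Take $\Lambda<0$, with $m$ slightly below $q/\sqrt2$. For $r\gg L$, the quantities $L=(-2\Lambda)^{-1/2}$, $\mu_*=q/\sqrt2$, $x$, $v$ and $w$ are constant up to a relative error $\MO(k)$. Given any fixed $\eta>0$, choose
\begin{equation}
r_0^2=\frac{L^2}{\eta w}\,e^{2\pi(1-\gamma)x},\qquad 2\sigma=\frac{L^2}{\eta^2}.
\end{equation}
Then $k$ is exponentially small and $\beta(r)=L^2/\eta r^2$. Statement (C) with $u_R=\beta(R)$ gives
\begin{equation}
g_{rr}=\frac1{r'^2}=\frac{r^2}{2\sigma},\qquad
\frac{d\log(-g_{tt})}{dr}=\frac{2\alpha}{r'}=\frac{r}{\sigma\eta},
\end{equation}
up to a relative error $\MO(\delta+e^{-\tau})$. This is \eqref{KY} on $r_0\le r\le R$. Its large tangential pressure is here $(E^2-\Lambda)/8\pi=1/(16\pi\sigma\eta^2)$, supplied by the electric flux and the vacuum energy.

There are $4\pi r^2n=1/(\eta\mu_*)$ quanta per unit proper length. The entropy per unit proper length is therefore
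\begin{equation}
4\pi r^2s=(1-\gamma)\,2\pi\sqrt{2\sigma}.
\end{equation}
As $\gamma=v\to0$, this is the density found in \cite{Y1}, now obtained by counting levels. The scale $L$ is no longer tied to $\sqrt N\,l_p$.

\section{Semi-classical self-consistency}\label{s:self}

We now estimate the terms of \eqref{Einstein} that kinetic theory omits. This section is perturbative, and (A)--(C) do not rely on it.

\paragraph{Excited quanta.}
The state consists of WKB orbitals occupied independently according to \eqref{f}. Their contribution to $\langle T_{\mu\nu}\rangle$ is linear in $f$. The WKB errors are therefore relative ones, and the smallness of $f$ does not enhance them.

The mean-field approximation requires many quanta in each layer of width $L$. It is enough to take $N\ge1/\nu(R)$. This is compatible with \eqref{regime} for sufficiently small $q$, that is, for a sufficiently large object. Typical pure states $|\psi\rangle$ with definite occupation numbers then share one coarse-grained geometry, and there are about $e^S$ of them. The curvature is $\MO(L^{-2})=\MO(\delta^6/N)$, far below the species scale $1/N$.

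\paragraph{Vacuum polarization.}
Since $mL\asymp1/\delta$, the vacuum contributes local covariant terms to the effective action \cite{BD}, apart from the exponentially small pair creation. Their relative size is $N/L^2=\MO(\delta^6)$, which exceeds the contribution of the gas.

In an exact throat, however, these terms are invariant under the $AdS_2$ isometries. They contribute neither to $\rho+P_r$ nor to the charge density, and only shift the relations \eqref{throat}. In a slowly varying throat, their contributions to \eqref{E1} and \eqref{Gauss} are proportional to gradients of $r$, $L$ and $E$. They are therefore small corrections to terms that we have kept.

Moreover, the shifted throats satisfy $dS_{Wald}=2\pi EL^2dQ$ \cite{Sen}, which replaces \eqref{first}. At leading order in the gradients, Step 4 then gives $S=(1-\gamma)\Delta S_{Wald}$. The Casimir energy at the wall amounts to $R\Sigma\sim RNm^3=\MO(\delta^3)$. It can be absorbed into $\Sigma$ if we take $u$ of order $\delta$ there.

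\paragraph{Lifetime.}
The created antiparticles fall inward. After falling through $\Delta\tau$, those created near the surface carry an energy flux $\sim qL\Gamma e^{2\Delta\tau}$. This competes with the energy density $\sim qn$ of the gas when $e^{\Delta\tau}\sim(n/L\Gamma)^{1/2}$. The fall takes a time $\sim Le^{\Delta\tau}$, measured at the surface.

By \eqref{ratio}, the lifetime against pair creation is thus $\sim Le^{\pi(\gamma-v)x}$, up to powers of $x$. The choice $\gamma=2v$ gives the entropy $(1-2v)(\cA-\cA_0)/4$ together with an exponentially long lifetime.

\section{Conclusion and discussion}\label{s:con}

We have found the maximum entropy \eqref{main} of a steady horizonless gas, and it tends to the Bekenstein-Hawking formula at the threshold $q=m$. The mechanism is simple. Pair creation allows each quantum an entropy of at most about $2\pi(1-v)x$. Through self-gravity, the same quantum increases $\cA/4$ by $2\pi x$.

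Compared with \cite{Y1,Y2}, the following points are new.
\begin{itemize}
\item[(i)] The entropy is counted for an explicit state. The Unruh temperature and the Gibbs relation are consequences.
\item[(ii)] The throat geometry and its acceleration are proved to be necessary for an area law in the kinetic class.
\item[(iii)] The upper bound has a sharp coefficient, valid for every ratio $q/m>1$.
\item[(iv)] A saturating solution is proved to exist from the center to infinity, with matter obeying the dominant energy condition and with arbitrarily small curvature.
\end{itemize}

Several ingredients have earlier counterparts. Electron stars \cite{ES} are supported by the same constant local potential $\mu_*$, and their geometry approaches $AdS_2\times\mathbb R^2$ when the backreaction is weak. Their Fermi sea is full, so their entropy vanishes. Our solutions are spherical, sparsely filled analogues. Kim \cite{Kim} observed that the first law, applied with the effective temperature of the Schwinger effect, returns the extremal black-hole entropy when $q=m$. In our setting that relation is \eqref{first} combined with \eqref{B}, and it becomes a bound on the entropy of matter without a horizon. For extremal thin shells, thermodynamics alone leaves the entropy undetermined \cite{LQZ}. Static Einstein-Maxwell-Vlasov solutions of other types were constructed in \cite{Thaller}.

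The result has four limitations. First, (A)--(C) concern the Einstein-Maxwell-Vlasov equations, with steadiness defined by \eqref{steady}. We have not proved existence for \eqref{Einstein} with the full renormalized energy-momentum tensor. Second, the value $1/4$ is reached only in a limit, and it requires a charge-to-mass ratio close to threshold. Third, our asymptotically flat solutions are nearly extremal, as (A) requires of their throats. The interior of Sec.~\ref{s:Unruh} could be joined to a Schwarzschild exterior by the junction of \cite{Y1}. The shell would then have to cancel the charge and separate two vacua, and we have not derived such a shell. Fourth, we have not studied mechanical stability.

A natural next step is rotation. Near an extremal Kerr horizon, angular momentum plays the role of charge, and spontaneous superradiance plays the role of pair creation. Whether a neutral rotating gas can approach $\cA/4$ in this way remains open.

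\appendix
\section{Entropy inequalities}\label{A:ineq}

Maximizing $h(f)-\zeta f$ over $f$ gives, for either statistics and any $\zeta>0$,
\begin{equation}
h(f)\le\zeta f-\log(1-e^{-\zeta}).
\end{equation}
With $\zeta=|\mathbf p|/T$ and $|\mathbf p|\le\epsilon$, integration yields $s\le\rho/T+\pi^2NT^3/90$. Minimizing over $T$ proves \eqref{s1}.

Next take $\zeta=\zeta_0+|\mathbf p|/q$ with $\zeta_0=\log(2+Nq^3/n)$. Then $e^{-\zeta}\le1/2$, and so $-\log(1-e^{-\zeta})\le2e^{-\zeta}$. Therefore
\begin{equation}
s\le\zeta_0n+\frac\rho q+\frac{2}{\pi^2}Nq^3e^{-\zeta_0}\le(\zeta_0+1)n+\frac\rho q,
\end{equation}
which is \eqref{s2}.

\section{Gauss's law from the constraint}\label{A:Gauss}

For $f=f(\omega)$, the pressure is
\begin{equation}
P=\frac{Ne^{-\tau}}{6\pi^2}\int_{\epsilon\ge m}(\epsilon^2-m^2)^{3/2}f(\omega)\,d\omega,
\qquad\epsilon=\mu+\omega e^{-\tau}.
\end{equation}
At fixed $\omega$, equation \eqref{omega} gives $\epsilon'=qE-\alpha\epsilon$. Hence
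\begin{equation}\label{hydro}
P'=qEn-\alpha(\rho+P).
\end{equation}
Now differentiate \eqref{E3}, and use \eqref{E1}, \eqref{E2} and \eqref{hydro}:
\begin{align}
(E^2)'&=-\frac{2b}{r^2}-2b\alpha'-2(\alpha+b)b'+8\pi P'\nonumber\\
&=-2b\left[r^{-2}-\Lambda-2\alpha b-b^2+8\pi P\right]-2bE^2+8\pi qEn\nonumber\\
&=-4bE^2+8\pi qEn .
\end{align}
Since $E>0$ in the region \eqref{box}, this is \eqref{Gauss}.

\begin{thebibliography}{99}
\bibitem{Y1} Y.~Yokokura, ``Self-Gravity and Bekenstein-Hawking Entropy,'' arXiv:2207.14274.
\bibitem{BH} J.~D.~Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973); S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{KY} H.~Kawai, Y.~Matsuo and Y.~Yokokura, Int. J. Mod. Phys. A \textbf{28}, 1350050 (2013); H.~Kawai and Y.~Yokokura, Universe \textbf{6}, 77 (2020).
\bibitem{Y2} Y.~Yokokura, ``Black Hole from Entropy Maximization,'' arXiv:2309.00602.
\bibitem{RS} M.~Riojas and M.~J.~Strassler, ``On Black Holes Surrounded by Radiation II: Thermodynamics,'' arXiv:2606.30797.
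\bibitem{Buch} H.~Andr\'easson, Commun. Math. Phys. \textbf{288}, 715 (2009); P.~Karageorgis and J.~G.~Stalker, Class. Quant. Grav. \textbf{25}, 195021 (2008).
\bibitem{SWZ} R.~D.~Sorkin, R.~M.~Wald and Z.~J.~Zhang, Gen. Rel. Grav. \textbf{13}, 1127 (1981).
\bibitem{PT} B.~Pioline and J.~Troost, JHEP \textbf{03}, 043 (2005).
\bibitem{Chen} C.-M.~Chen, J.-R.~Sun, F.-Y.~Tang and P.-Y.~Tsai, ``Spinor Particle Creation in Near Extremal Reissner-Nordstr\"om Black Holes,'' arXiv:1412.6876.
\bibitem{Hartman} P.~Hartman, \textit{Ordinary Differential Equations} (Wiley, New York, 1964), Ch.~X.
\bibitem{BW} W.~B.~Bonnor and S.~B.~P.~Wickramasuriya, Mon. Not. Roy. Astron. Soc. \textbf{170}, 643 (1975).
\bibitem{Poisson} E.~Poisson, \textit{A Relativist's Toolkit} (Cambridge University Press, Cambridge, 2004).
\bibitem{BD} N.~D.~Birrell and P.~C.~W.~Davies, \textit{Quantum Fields in Curved Space} (Cambridge University Press, Cambridge, 1982).
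\bibitem{Sen} A.~Sen, JHEP \textbf{09}, 038 (2005).
\bibitem{ES} S.~A.~Hartnoll, J.~Polchinski, E.~Silverstein and D.~Tong, JHEP \textbf{04}, 120 (2010); S.~A.~Hartnoll and A.~Tavanfar, ``Electron stars for holographic metallic criticality,'' arXiv:1008.2828.
\bibitem{Kim} S.~P.~Kim, ``Schwinger Effect, Hawking Radiation and Gauge-Gravity Relation,'' arXiv:1506.03990.
\bibitem{LQZ} J.~P.~S.~Lemos, G.~M.~Quinta and O.~B.~Zaslavskii, Phys. Lett. B \textbf{750}, 306 (2015).
\bibitem{Thaller} M.~Thaller, ``Existence of Static Solutions of the Einstein-Vlasov-Maxwell System and the Thin Shell Limit,'' arXiv:1801.05664.
\end{thebibliography}
\end{document}
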